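\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
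\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\bt}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}

\title{A Bayer--Stillman Theorem for Multigraded Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize multigraded Castelnuovo--Mumford regularity by Gr\"obner bases. On a product of projective spaces, a module $M$ without irrelevant torsion is $\bd$-regular exactly when $M_{\geq\bd}$ is generated in degree $\bd$ and its relations have a radical generic initial module. This gives a test for regularity by linear algebra in degrees close to $\bd$, and it extends to all smooth projective toric varieties. As applications we classify the Hilbert polynomials of $\bd$-regular sheaves, give sharp bounds on their Betti numbers and cohomology, determine the multigraded Betti tables of linear resolutions, and characterize Cartwright--Sturmfels ideals by the degrees of their syzygies.
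\end{abstract}

\maketitle

\section{Introduction}

Castelnuovo--Mumford regularity is defined by the vanishing of cohomology. It serves as a measure of complexity because of two theorems: one of Eisenbud and Goto \cite{EG84}, which ties it to syzygies, and one of Bayer and Stillman \cite{BS87}, which ties it to Gr\"obner bases. For a finitely generated graded module $M$ over the coordinate ring of $\PP^n$, they show that the following are equivalent:
\begin{enumerate}
\item\label{it:coh} $M$ is $d$-regular;
\item\label{it:lin} $M_{\geq d}$ is generated in degree $d$ and has a linear free resolution;
\item\label{it:gb} $M_{\geq d}$ is generated in degree $d$, and in general coordinates its relations have a linear Gr\"obner basis for the reverse lexicographic order.
\end{enumerate}
Bayer and Stillman also gave a criterion that decides regularity by linear algebra in a few consecutive degrees, with no need for a resolution.

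Maclagan and Smith \cite{MS04} extended condition \eqref{it:coh} to modules over the Cox ring of a toric variety $X$. The regularity of a module is then a region in $\Pic X$. When $X$ is a product of projective spaces, Bruce, Cranton Heller, and Sayrafi \cite{BCHS} found the analogue of \eqref{it:lin}, in which linear resolutions give way to \emph{quasilinear} ones.

The connection with Gr\"obner bases has remained open. Maclagan and Smith raised the problem in \cite[\S4]{MS04}, and observed that a Cox ring may have too few automorphisms to support generic initial ideals at all. For two projective spaces, Aramova--Crona--De Negri \cite{ACD00}, R\"omer \cite{Rom01}, and Bender--Bus\'e--Checa--Tsigaridas \cite{BBCT} obtained results of Bayer--Stillman type for partial regularities, which treat one block of variables at a time. The last paper also shows that the Maclagan--Smith region can change on passing to the generic initial ideal, and asks how far the Bayer--Stillman criterion extends. See \cite{McG26} for a related failure.

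In this article we extend both condition \eqref{it:gb} and the criterion to Maclagan--Smith regularity. In general no monomial ideal with the same Hilbert polynomial has the correct regularity region (Example~\ref{ex:three-points}). We therefore work one degree at a time, and degenerate the \emph{presentation} of each truncation.

\subsection{Truncations and Gr\"obner Bases}

Let $S$ be the $\ZZ^r$-graded Cox ring of $\PP^\bn=\PP^{n_1}\times\cdots\times\PP^{n_r}$ over an infinite field of any characteristic, and let $B$ be its irrelevant ideal. Suppose that $M_{\geq\bd}$ is generated by $M_\bd$, and let $N\subseteq S\otimes M_\bd$ be the module of relations. Compare terms of $S\otimes M_\bd$ first by a monomial order on $S$ and then by position. For general coordinates on each factor and a general basis $v_1,\dots,v_\ell$ of $M_\bd$, we obtain the generic initial module $\gin(N)=\bigoplus_k J_kv_k$. We call it \emph{radical} if each monomial ideal $J_k$ is radical.

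\begin{theoremalpha}\label{thm:A}
Let $M$ be a finitely generated $\ZZ^r$-graded $S$-module such that $H^0_B(M)=0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $M$ is $\bd$-regular;
\item[(ii)] $M_{\geq\bd}$ is generated in degree $\bd$ and $\gin(N)$ is radical.
\end{enumerate}
When they hold, $\gin(N)$ is generated by multilinear terms. It is determined by $\bd$ and the Hilbert polynomial of $M$, and does not depend on the monomial order.
\end{theoremalpha}

Here \emph{multilinear} means of degree at most $\one=(1,\dots,1)$, so for $r=1$ we recover \eqref{it:gb}. Theorem~\ref{thm:main} removes the hypothesis on $H^0_B(M)$. The proof is elementary. We restrict $\widetilde M(\bd)$ to all products of members of $r$ general flags, and a dimension count shows that the sections vanishing on these subspaces account for every initial term.

From this we obtain the criterion. Its precise form, Theorem~\ref{thm:criterion}, is a list of equalities between ranks of multiplication maps.

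\begin{theoremalpha}\label{thm:B}
Suppose $M$ has generators in degrees $\leq\bd$ and relations in degrees $\leq\bd+\one$. In general coordinates, $\bd$-regularity of $M$ is decided by an explicit rank test. The test involves only the components $M_{\bd+\bt}$ with $\zero\leq\bt\leq\one+\be_i$ for some $i$.
\end{theoremalpha}

For a general toric variety we avoid the shortage of automorphisms by changing coordinates on linear systems. Let $X$ be a smooth projective toric variety with Cox ring $R$, and let $\bc_1,\dots,\bc_r$ be nonzero generators of its monoid of nef classes. For a graded $R$-module $M$ and $\bd\in\Pic X$, set
\[
M^{[\bd]}=\bigoplus_{\bt\in\NN^r}M_{\bd+t_1\bc_1+\cdots+t_r\bc_r}.
\]
This is a module over $S=\Sym(R_{\bc_1}\oplus\cdots\oplus R_{\bc_r})$, and Theorem~\ref{thm:A} yields the following.

\begin{theoremalpha}\label{thm:C}
A finitely generated graded $R$-module $M$ without irrelevant torsion is $\bd$-regular if and only if $M^{[\bd]}$ is generated in degree $\zero$ over $S$ and its relations have a radical generic initial module.
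\end{theoremalpha}

\subsection{Syzygies and Hilbert Polynomials}

Ideals with a radical multigraded generic initial ideal are known as \emph{Cartwright--Sturmfels ideals}. Conca, De Negri, and Gorla \cite{CDG15,CDG22} introduced them after work of Cartwright and Sturmfels \cite{CS10}. By a theorem of Brion \cite{Bri03}, they include the ideals of multiplicity-free varieties. In this language, Theorem~\ref{thm:A} says that every sufficiently high truncation of every module has the Cartwright--Sturmfels property, and that the regularity region records exactly where this begins. The property also has a homological description.

\begin{theoremalpha}\label{thm:D}
Let $M=(S\otimes M_\zero)/N$ be finitely generated in degree $\zero$.
\begin{enumerate}
\item $M$ has a quasilinear resolution if and only if $\gin(N)$ is radical.
\item $M$ has a linear resolution if and only if, for some coordinates and some basis of $M_\zero$, the initial module of $N$ is a direct sum of ideals generated by variables.
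\end{enumerate}
In particular, the multigraded Betti tables of linear resolutions are exactly those of direct sums of Koszul complexes on sets of variables.
\end{theoremalpha}

Theorems~\ref{thm:A} and~\ref{thm:D} together contain \cite[Thm.~A]{BCHS}, and they prove it without Fourier--Mukai transforms or the \v Cech--Koszul spectral sequence. For cyclic modules, Theorem~\ref{thm:D} characterizes Cartwright--Sturmfels ideals by the degrees of their syzygies. For instance, an ideal generated by multilinear forms is radical as soon as it has a linear resolution (Corollary~\ref{cor:CS}).

Since the degeneration depends only on the Hilbert polynomial, it plays the extremal role that lexicographic ideals play on $\PP^n$. Write $\nabla_iP(\bt)=P(\bt)-P(\bt-\be_i)$.

\begin{theoremalpha}\label{thm:E}
Let $P\in\QQ[t_1,\dots,t_r]$ have degree at most $n_i$ in $t_i$. Then $P$ is the Hilbert polynomial of a $\bd$-regular coherent sheaf on $\PP^\bn$ if and only if the numbers
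\[
h(\ba)=\big(\nabla_1^{n_1-a_1}\cdots\nabla_r^{n_r-a_r}P\big)(\bd),\qquad \zero\leq\ba\leq\bn,
\]
are nonnegative integers that weakly increase with $\ba$. In that case all such sheaves $\cF$ degenerate to one of them. That sheaf simultaneously maximizes every $h^q(\cF(\bp))$ and every Betti number of $\bigoplus_{\bt\geq\bd}H^0(\cF(\bt))$.
\end{theoremalpha}

Several ingredients are classical. Restriction to general hyperplanes is Mumford's method \cite{Mum66}, used in the multigraded setting in \cite{MS04,HSS06}. Sorting monomials by an extreme variable underlies the Eliahou--Kervaire resolution \cite{EK90} and Pommaret bases \cite{Sei09}. For $r=1$ our rank test is Cartan's test for involutivity, whose homological meaning goes back to Serre \cite[Appendix]{GS64}. Hilbert functions of $\ZZ$-graded modules of bounded regularity are studied in \cite{BoS15}.

\subsection*{Outline}
Section~\ref{sec:background} sets notation, and Section~\ref{sec:borel} describes the monomial modules that occur as degenerations. Section~\ref{sec:main} proves Theorems~\ref{thm:A}, \ref{thm:B}, and~\ref{thm:D}(1). Section~\ref{sec:applications} proves Theorem~\ref{thm:E} and treats Cartwright--Sturmfels ideals. Section~\ref{sec:linear} proves the rest of Theorem~\ref{thm:D}. Section~\ref{sec:toric} proves Theorem~\ref{thm:C} and shows which part of the classical theory does not extend.

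\section{Notation and Background}\label{sec:background}

Fix an infinite field $\kk$ and $\bn=(n_1,\dots,n_r)$ with all $n_i\geq1$. Vectors in $\ZZ^r$ are compared componentwise, and $\be_1,\dots,\be_r$ is the standard basis. We write $|\bb|=\sum_ib_i$ and $|\bb|_+=\sum_i\max(b_i,0)$. The function $|\cdot|_+$ is subadditive. Let
\[
S=\kk[x_{i,j}\mid 1\leq i\leq r,\ 0\leq j\leq n_i],\qquad \deg x_{i,j}=\be_i,
\]
and let $B$ be the ideal generated by $S_\one$. Modules are graded and finitely generated, and sheaves are coherent.

\subsection{Multigraded Regularity}

\begin{definition}[{\cite[Def.~1.1]{MS04}}]\label{def:regular}
An $S$-module $M$ is \emph{$\bd$-regular} if
\begin{enumerate}
\item $H^0_B(M)_\bp=0$ whenever $\bp\geq\bd$ and $\bp\neq\bd$;
\item $H^q_B(M)_\bp=0$ whenever $q\geq1$ and $|\bd-\bp|_+\leq q-1$.
\end{enumerate}
A sheaf $\cF$ on $\PP^\bn$ is \emph{$\bd$-regular} if $H^q(\cF(\bp))=0$ whenever $q\geq1$ and $|\bd-\bp|_+\leq q$.
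\end{definition}

The quotient of $M$ by $M_{\geq\bd}=\bigoplus_{\bp\geq\bd}M_\bp$ is $B$-torsion and vanishes in degrees $\geq\bd$. By the long exact sequence, $M$ is $\bd$-regular if and only if $M_{\geq\bd}$ is. We may therefore truncate and shift to reach $\bd=\zero$.

Put $\Gamma(\cF)=\bigoplus_{\bt\geq\zero}H^0(\cF(\bt))$. We have $H^q(\widetilde M(\bp))=H^{q+1}_B(M)_\bp$ for $q\geq1$. The map $M_\bp\to H^0(\widetilde M(\bp))$ has kernel $H^0_B(M)_\bp$ and cokernel $H^1_B(M)_\bp$. This gives the next lemma.

\begin{lemma}\label{lem:sections}
If $M=M_{\geq\zero}$ is $\zero$-regular and $H^0_B(M)=0$, then $\widetilde M$ is $\zero$-regular and $M=\Gamma(\widetilde M)$.
\end{lemma}

\subsection{Linear and Quasilinear Resolutions}

\begin{definition}[{\cite[\S4]{BCHS}}]
Let $M$ be generated in degree $\zero$. We call $M$, or its minimal free resolution, \emph{linear} if $\Tor_j^S(M,\kk)_\bb\neq0$ implies $|\bb|=j$. We call it \emph{quasilinear} if $\Tor_j^S(M,\kk)_\bb\neq0$ with $j\geq1$ implies $|\bb-\one|_+\leq j-1$.
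\end{definition}

Linear modules are quasilinear. By the K\"unneth formula, $H^q(\OO(-\bc))\neq0$ forces $q=\sum_{i\in I}n_i$ for a set $I$ of indices with $c_i\geq n_i+1$. Hence
\begin{equation}\label{eq:kunneth}
H^q(\PP^\bn,\OO(-\bc))=0\qquad\text{for }q>|\bc-\one|_+.
\end{equation}
The following consequence comes from \cite[Thm.~2.9]{BES20} and \cite[\S4.2]{BCHS}. We recall the short argument.

\begin{lemma}\label{lem:easy}
A quasilinear module $M$ satisfies Definition~\ref{def:regular}(2) with $\bd=\zero$.
\end{lemma}

\begin{proof}
Let $q\geq1$ and $|{-\bp}|_+\leq q-1$. Splitting the minimal free resolution into short exact sequences, we need $H^{q+j}_B(S)_{\bp-\bb}=0$ whenever $\Tor_j(M,\kk)_\bb\neq0$. Since $H^1_B(S)=0$, we may assume $q+j\geq2$. The group is then $H^{q+j-1}(\OO(\bp-\bb))$.

If $j\geq1$, then $|\bb-\bp-\one|_+\leq(j-1)+(q-1)$. If $j=0$, then $\bb=\zero$, $q\geq2$, and $|{-\bp}-\one|_+\leq q-2$. In both cases \eqref{eq:kunneth} applies.
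\end{proof}

\subsection{Generic Initial Modules}

Let $M$ be generated in degree $\zero$. Throughout we write
\[
V=M_\zero,\qquad F=S\otimes V,\qquad N=\ker(F\to M).
\]
A \emph{frame} consists of coordinates $x_{i,0},\dots,x_{i,n_i}$ on each factor and an ordered basis $v_1,\dots,v_\ell$ of $V$. Fix any monomial order on $S$ with $x_{i,0}>\cdots>x_{i,n_i}$ for every $i$. Order the terms of $F$ by
\[
mv_k>m'v_{k'}\quad\text{if $m>m'$, or if $m=m'$ and $k>k'$}.
\]
For a subspace $K\subseteq V$, let $\ini(K)$ be the set of basis vectors that are initial terms of elements of $K$. It has $\dim K$ elements.

The module $F/\ini(N)$ is a flat degeneration of $M$. It has the same Hilbert function as $M$, and its graded Betti numbers are at least those of $M$ \cite[Thm.~8.29]{MiS05}. The initial module is constant on a dense open set of frames, where it is denoted $\gin(N)$; see \cite[\S15.9]{Eis95} and \cite[\S1]{ACD00}. So it can be computed on any Zariski dense set of frames.

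We include the standard proof of the Galligo--Bayer--Stillman theorem in the form we need.

\begin{lemma}\label{lem:borel}
The module $\gin(N)$ is preserved by the substitutions $x_{i,j}\mapsto x_{i,j}+cx_{i,j'}$ for $j'<j$ and $v_k\mapsto v_k+cv_{k'}$ for $k'>k$. Thus $\gin(N)=\bigoplus_kJ_kv_k$ with Borel-fixed monomial ideals $J_1\subseteq\cdots\subseteq J_\ell$.
\end{lemma}

\begin{proof}
Fix a degree $\bt$ and let $s=\dim N_\bt$. Let $\Lambda\subseteq\bigwedge^sF_\bt$ be the span of the lines $\bigwedge^s(gN_\bt)$, for $g\in\prod_i\GL(S_{\be_i})\times\GL(V)$. A wedge of terms is a weight vector for the diagonal torus, with weight the product of those terms. We compare weights by a monomial order on $S[v_1,\dots,v_\ell]$ that extends our order on terms.

Let $\omega$ be the wedge of the terms in $\gin(N)_\bt$. For general $g$, and hence for all $g$, the line $\bigwedge^s(gN_\bt)$ lies in the span of $\omega$ and the wedges of smaller weight. The coefficient of $\omega$ is nonzero for general $g$, and $\Lambda$ is stable under the torus, so $\omega\in\Lambda$. Each substitution sends $\omega$ to an element of $\Lambda$ that is $\omega$ plus wedges of larger weight. It therefore fixes $\omega$.
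\end{proof}

\section{Radical Borel-Fixed Modules}\label{sec:borel}

In this section we index the possible radical generic initial modules by monotone functions on a box. Set
\[
A=\{\ba\mid\zero\leq\ba\leq\bn\},\qquad A^+=\{\ba\mid\zero\leq\ba\leq\bn+\one\},\qquad\overline\ba=\min(\ba,\bn).
\]
For $\ba\in A^+$ let $x_\ba=\prod_ix_{i,a_i}$, with the convention $x_{i,n_i+1}=1$. These are exactly the multilinear monomials. Note that $\bb\leq\ba$ implies $x_\bb\geq x_\ba$.

\begin{definition}
The \emph{class} $\cl(m)\in A^+$ of a monomial $m$ has $i$-th entry the least $j$ such that $x_{i,j}$ divides $m$. This entry is $n_i+1$ if $m$ involves no variable from the $i$-th block.
\end{definition}

For a down-set $\Delta\subseteq A^+$, let $J_\Delta=\langle x_\ba\mid\ba\in\Delta\rangle$. The monomial $x_{\cl(m)}$ divides $m$, and if $x_\ba$ divides $m$ then $\cl(m)\leq\ba$. Hence
\begin{equation}\label{eq:membership}
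m\in J_\Delta\iff\cl(m)\in\Delta.
\end{equation}
For example, the down-set $\{\bb\mid\bb\not\geq\ba\}$ gives the prime ideal $\fq_\ba=\langle x_{i,j}\mid j<a_i\rangle$.

\begin{lemma}\label{lem:radical}
Let $J$ be a Borel-fixed monomial ideal. Then $\Delta=\{\ba\mid x_\ba\in J\}$ is a down-set, and $J$ is radical if and only if $J=J_\Delta$.
\end{lemma}

\begin{proof}
If $x_{i,j}$ divides $m\in J$ exactly once and $j'<j$, then $mx_{i,j'}/x_{i,j}\in J$. Since $J$ is also closed under multiplication, $\Delta$ is a down-set. The ideal $J_\Delta$ is squarefree, hence radical.

Suppose $J$ is radical, and let $m$ be a minimal generator, so that $m$ is squarefree. If $x_{i,j'}x_{i,j}$ divided $m$ with $j'<j$, then $mx_{i,j'}/x_{i,j}$ would lie in $J$. So would its squarefree part $m/x_{i,j}$, contradicting minimality. Thus $m$ is multilinear.
\end{proof}

\begin{lemma}\label{lem:monomial-quasilinear}
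If $J_\Delta\neq S$, then $S/J_\Delta$ is quasilinear.
\end{lemma}

\begin{proof}
Let $\ba$ be maximal in $\Delta$. By \eqref{eq:membership}, the cyclic module $J_\Delta/J_{\Delta\setminus\ba}$ has a basis consisting of the monomials of class $\ba$. These are the products $x_\ba m$ with $m\notin\fq_\ba$. So $J_\Delta$ has a filtration with quotients $(S/\fq_\ba)(-\deg x_\ba)$.

Each quotient is resolved by a Koszul complex. Its $j$-th term is generated in degrees $\bb=\deg x_\ba+\bc$ with $\bc\geq\zero$ and $|\bc|=j$. Since $\deg x_\ba\leq\one$, we have $|\bb-\one|_+\leq j$. Now use $\Tor_{j+1}(S/J_\Delta,\kk)=\Tor_j(J_\Delta,\kk)$.
\end{proof}

\begin{definition}
Let $h\colon A^+\to\NN$ be order-preserving, and put $\ell=h(\bn+\one)$. Define
\[
N(h)=\bigoplus_{k=1}^\ell J_{\{\ba\,\mid\,h(\ba)<k\}}\,v_k\subseteq S^\ell,\qquad M(h)=S^\ell/N(h).
\]
We call $h$ \emph{saturated} if $h(\ba)=h(\overline\ba)$ for all $\ba$. A function on $A$ will always be extended to $A^+$ by this rule.
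\end{definition}

The module $M(h)$ is quasilinear by Lemma~\ref{lem:monomial-quasilinear}. It has a basis of \emph{standard} terms $mv_k$ with $k\leq h(\cl m)$, so
\begin{equation}\label{eq:hilbert}
\dim M(h)_\bt=\sum_{\deg m=\bt}h(\cl m).
\end{equation}

\begin{lemma}\label{lem:h}
The Hilbert function of $M(h)$ determines $h$. If $M=F/N$ is generated in degree $\zero$, then $\gin(N)$ is radical if and only if it equals $N(h)$ for some order-preserving $h$.
\end{lemma}

\begin{proof}
The Hilbert series of $M(h)$ is $\sum_\ba h(\ba)\prod_i\phi_{i,a_i}(z_i)$, where $\phi_{i,n_i+1}=1$ and $\phi_{i,j}(z)=z/(1-z)^{n_i+1-j}$ for $j\leq n_i$. For fixed $i$ these functions have poles of distinct orders at $z=1$. So their products are linearly independent.

The second statement follows from Lemmas~\ref{lem:borel} and~\ref{lem:radical}, with $h(\ba)$ the number of indices $k$ such that $x_\ba\notin J_k$.
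\end{proof}

We will read off the multilinear part of an initial module from the subspaces
\[
C_\ba=\Big\{u\in V\ \Big|\ x_\ba u\in\sum_{x_\bb<x_\ba,\ \deg x_\bb=\deg x_\ba}x_\bb V\ \text{ in }M\Big\},\qquad\ba\in A^+.
\]
They depend on the coordinates but not on the basis of $V$. By the definition of the term order,
\begin{equation}\label{eq:C-initial}
x_\ba v_k\in\ini(N)\iff v_k\in\ini(C_\ba).
\end{equation}
For $\zero\leq\bt\leq\one$, adding the spaces $x_\ba V$ one at a time filters $M_\bt$ with quotients $V/C_\ba$. Thus
\begin{equation}\label{eq:C-count}
\dim M_\bt=\sum_{\deg x_\ba=\bt}\codim C_\ba.
\end{equation}

\section{A Gr\"obner Criterion for Multigraded Regularity}\label{sec:main}

We first compute a Gr\"obner basis for the module of sections of a regular sheaf. We then pass to arbitrary modules, and finally derive the rank test.

\subsection{Restriction to Flags}

Given coordinates and $\ba\in A$, let $L_\ba\cong\PP^{a_1}\times\cdots\times\PP^{a_r}$ be the subvariety cut out by the $x_{i,j}$ with $j>a_i$. For a sheaf $\cF$ put $\cF_\ba=\cF\otimes\OO_{L_\ba}$, and set $\cF_\ba=0$ if some $a_i=-1$.

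\begin{definition}
The coordinates are \emph{transverse} to $\cF$ if, for all $\ba\in A$ and all $i$, the sequence
\begin{equation}\label{eq:ses}
0\longrightarrow\cF_\ba(-\be_i)\xrightarrow{\ x_{i,a_i}\ }\cF_\ba\longrightarrow\cF_{\ba-\be_i}\longrightarrow0
\end{equation}
is exact. Only the injectivity on the left is in question.
\end{definition}

To treat modules with $B$-torsion we add one variable to each block. Let $S^+=S[w_1,\dots,w_r]$ with $\deg w_i=\be_i$. This is the Cox ring of $\PP^{\bn+\one}$, and we take $w_i$ as the last coordinate of the $i$-th factor. For an $S$-module $M$ put $M^+=M\otimes_SS^+$.

\begin{lemma}\label{lem:transverse}
Each of the following conditions holds for a Zariski dense set of coordinates on $\PP^\bn$:
\begin{enumerate}
\item the coordinates are transverse to a given sheaf $\cF$ on $\PP^\bn$;
\item together with $w_1,\dots,w_r$, they are transverse to $\cF=\widetilde{M^+}$, for a given $S$-module $M$.
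\end{enumerate}
\end{lemma}

\begin{proof}
Choose the forms $x_{i,j}\in S_{\be_i}$ one at a time, keeping them linearly independent. In case (1), require each new form to be a nonzerodivisor on $\cF/\langle Z\rangle\cF$ for every set $Z$ of earlier forms. In case (2), count $w_1,\dots,w_r$ among the earlier forms, and for a form of degree $\be_i$ impose the condition only for sets $Z$ that contain $w_i$.

At each step the new form must not vanish at any of finitely many associated points. At each such point some element of $S_{\be_i}$ is nonzero; in case (2) this holds because $w_i$ vanishes there. So the allowed forms contain a dense open set at each step, and the resulting coordinates form a dense set.

For each instance of \eqref{eq:ses}, consider the forms defining $L_\ba$ together with the form being multiplied. In case (2), if this list meets a block then it contains the variable $w$ of that block, and the $w$'s are a regular sequence on $M^+$. So in both cases the list is a regular sequence on $\cF$ in the order in which it was chosen. At a point where all these forms vanish, the sequence may be permuted, which gives the required injectivity. At any other point, either $\cF_\ba$ is zero or the multiplication is invertible.
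\end{proof}

\begin{proposition}\label{prop:restriction}
Let $\cF$ be $\zero$-regular, and choose transverse coordinates. Put $V=H^0(\cF)$ and $h(\ba)=h^0(\cF_\ba)$ for $\ba\in A$.
\begin{enumerate}
\item Every $\cF_\ba$ is $\zero$-regular, the map $V\to H^0(\cF_\ba)$ is surjective, and $h$ is order-preserving.
\item The module $\Gamma(\cF)$ is generated by $V$ and has the same Hilbert function as $M(h)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $\cF_\ba$ is $\zero$-regular. By \eqref{eq:ses}, the group $H^q(\cF_{\ba-\be_i}(\bp))$ lies between $H^q(\cF_\ba(\bp))$ and $H^{q+1}(\cF_\ba(\bp-\be_i))$. Both vanish when $q\geq1$ and $|{-\bp}|_+\leq q$, so $\cF_{\ba-\be_i}$ is $\zero$-regular. For $\bt\geq\zero$ we also have $H^1(\cF_\ba(\bt-\be_i))=0$. This gives an exact sequence
\begin{equation}\label{eq:sections}
0\to H^0(\cF_\ba(\bt-\be_i))\xrightarrow{x_{i,a_i}}H^0(\cF_\ba(\bt))\to H^0(\cF_{\ba-\be_i}(\bt))\to0.
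\end{equation}
Descending induction from $\ba=\bn$ proves (1).

For (2) we show, by induction on $|\ba|+|\bt|$, that $S_\bt\otimes V\to H^0(\cF_\ba(\bt))$ is surjective and that
\[
h^0(\cF_\ba(\bt))=\sum_mh\big(\min(\cl m,\ba)\big).
\]
Here $m$ runs over the monomials of degree $\bt$ in the variables $x_{i,j}$ with $j\leq a_i$. For $\bt=\zero$ this is (1).

Otherwise choose $i$ with $t_i>0$. Surjectivity follows from \eqref{eq:sections} and induction. For the formula, split the monomials into two groups. If $m=x_{i,a_i}m'$, then $\min(\cl m,\ba)=\min(\cl m',\ba)$, so these monomials contribute $h^0(\cF_\ba(\bt-\be_i))$. Any other $m$ has $\cl(m)_i<a_i$, so $\min(\cl m,\ba)=\min(\cl m,\ba-\be_i)$, and these contribute $h^0(\cF_{\ba-\be_i}(\bt))$. When $a_i=0$ the second group is empty and $\cF_{\ba-\be_i}=0$. The formula now follows from \eqref{eq:sections}. Taking $\ba=\bn$ and comparing with \eqref{eq:hilbert} proves (2).
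\end{proof}

\subsection{The Gr\"obner Basis of a Regular Sheaf}

The next theorem is the main step of the paper.

\begin{theorem}\label{thm:basis}
In the setting of Proposition~\ref{prop:restriction}, write $\Gamma(\cF)=F/N$. For $\ba\in A^+$ let $K_\ba$ be the kernel of $V\to H^0(\cF_{\overline\ba})$. Then for every ordered basis of $V$,
\[
mv_k\in\ini(N)\iff v_k\in\ini(K_{\cl m}).
\]
For a general basis $\ini(N)=N(h)$. Consequently $\gin(N)=N(h)$.
\end{theorem}

\begin{proof}
We claim that $C_\ba=K_\ba$ for all $\ba\in A^+$. Let $x_\bb<x_\ba$ be multilinear monomials of the same degree. Then $\bb\not\leq\ba$, so $b_i>a_i$ for some $i$. Since the degrees agree, $b_i\leq n_i$. Hence $x_\bb$ vanishes on $L_{\overline\ba}$.

It follows that if $u\in C_\ba$, then $x_\ba u$ restricts to zero on $L_{\overline\ba}$. By transversality $x_\ba$ is a nonzerodivisor on $\cF_{\overline\ba}$, so $u\in K_\ba$. Thus $C_\ba\subseteq K_\ba$, and $\codim C_\ba\geq\codim K_\ba=h(\ba)$. On the other hand, \eqref{eq:C-count} and Proposition~\ref{prop:restriction} give
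\[
\sum_{\deg x_\ba=\bt}\codim C_\ba=h^0(\cF(\bt))=\sum_{\deg x_\ba=\bt}h(\ba)\qquad\text{for }\zero\leq\bt\leq\one.
\]
So each inequality is an equality, which proves the claim.

If $v_k\in\ini(K_{\cl m})$, then $x_{\cl m}v_k\in\ini(N)$ by \eqref{eq:C-initial}, and hence $mv_k\in\ini(N)$. The number of remaining terms of degree $\bt$ is $\sum_{\deg m=\bt}h(\cl m)$. This equals $\dim(F/N)_\bt$, so none of them lies in $\ini(N)$.

For a general basis, $K_\ba$ meets the span of $v_1,\dots,v_{h(\ba)}$ only in zero. Then $\ini(K_\ba)=\{v_k\mid k>h(\ba)\}$, so $\ini(N)=N(h)$. The function $h$ does not depend on the transverse coordinates, by Lemma~\ref{lem:h}. These frames are dense by Lemma~\ref{lem:transverse}, so $\gin(N)=N(h)$.
\end{proof}

\begin{corollary}\label{cor:plus}
Let $M=F/N$ be quasilinear. Then $\cF=\widetilde{M^+}$ is $\zero$-regular and $M^+=\Gamma(\cF)$. Choose coordinates as in Lemma~\ref{lem:transverse}(2), and for $\ba\in A^+$ let $K_\ba$ be the kernel of $V\to H^0(\cF_\ba)$. Then for every ordered basis of $V$ and every monomial $m\in S$,
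\[
mv_k\in\ini(N)\iff v_k\in\ini(K_{\cl m}).
\]
\end{corollary}

\begin{proof}
The module $M^+$ has the same Betti numbers as $M$. It has no irrelevant torsion, since $w_1\cdots w_r$ is a nonzerodivisor. Lemmas~\ref{lem:easy} and~\ref{lem:sections} give the first assertion.

Order the monomials of $S^+$ by comparing their $x$-parts first and their $w$-parts second. Then $w_i$ is the smallest variable of its block, and $\ini(N\otimes_SS^+)=\ini(N)\otimes_SS^+$. Apply Theorem~\ref{thm:basis} on $\PP^{\bn+\one}$, where the role of $A$ is played by $A^+$. The class of $m\in S$, computed in $S^+$ and capped at $\bn+\one$, is $\cl(m)$.
\end{proof}

\subsection{Quasilinearity and Regularity}

We can now prove Theorem~\ref{thm:D}(1).

\begin{theorem}\label{thm:quasilinear}
Let $M=F/N$ be generated in degree $\zero$. The following are equivalent:
\begin{enumerate}
\item $M$ is quasilinear;
\item $\gin(N)$ is radical;
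\item $\ini(N)=N(h)$ for some frame and some order-preserving $h\colon A^+\to\NN$.
\end{enumerate}
In this case $\gin(N)=N(h)$, where $h$ is determined by the Hilbert function of $M$.
\end{theorem}

\begin{proof}
Assume (1) and use the notation of Corollary~\ref{cor:plus}. The function $h(\ba)=\codim K_\ba$ is order-preserving, and $\ini(N)=N(h)$ for a general basis of $V$. These frames are dense, so (2) holds. Lemma~\ref{lem:h} shows that (2) implies (3), and it gives the last sentence. If (3) holds, the Betti numbers of $M$ are at most those of the quasilinear module $M(h)$, which gives (1).
\end{proof}

Condition (1) does not involve the monomial order, so the other two conditions do not depend on it.

\begin{theorem}\label{thm:main}
An $S$-module $M$ is $\bd$-regular if and only if $M_{\geq\bd}$ is generated in degree $\bd$ and its relations have generic initial module $N(h)$, for an order-preserving function $h$ satisfying
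\begin{equation}\label{eq:almost}
h(\ba)=h(\overline\ba)\qquad\text{for all }\ba\in A^+\setminus\{\bn+\one\}.
\end{equation}
If $H^0_B(M)=0$, then condition \eqref{eq:almost} may be omitted, and $h$ is saturated.
\end{theorem}

\begin{proof}
We may assume that $\bd=\zero$ and $M=M_{\geq\zero}$.

Suppose $M$ is $\zero$-regular. Then $T=H^0_B(M)$ is concentrated in degree $\zero$, and $M/T$ is $\zero$-regular without $B$-torsion. By Lemma~\ref{lem:sections}, Proposition~\ref{prop:restriction}, and Theorem~\ref{thm:basis}, the module $M/T$ is generated in degree $\zero$. Its generic initial module is $N(h')$ with $h'$ saturated. This settles the case $T=0$.

In general, let $M'$ be the submodule generated by a complement of $T$ in $M_\zero$. Then $M=M'\oplus T$, where $M'\cong M/T$ and $T$ is a sum of copies of $\kk$. Both summands are quasilinear, so $\gin(N)=N(h)$ for some $h$ by Theorem~\ref{thm:quasilinear}. Comparing Hilbert functions shows that $h$ is obtained from $h'$ by adding $\dim T$ at $\bn+\one$. Thus \eqref{eq:almost} holds.

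Conversely, suppose $\gin(N)=N(h)$. Then $M$ is quasilinear, so Definition~\ref{def:regular}(2) holds by Lemma~\ref{lem:easy}. If $H^0_B(M)=0$ we are done. Otherwise assume \eqref{eq:almost}, and let $0\neq u\in M_\bt$ with $\bt\neq\zero$. In a general frame, write $u$ as a combination of standard terms, and let $mv_k$ be the largest. Since $m\neq1$, for every $s\geq1$ we have
\[
k\leq h(\cl m)=h(\overline{\cl m})=h\big(\cl(x_\bn^sm)\big).
\]
So the largest term of $x_\bn^su$ is standard, and $x_\bn^su\neq0$ in $M$. As $x_\bn\in B$, this shows that $H^0_B(M)_\bt=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The equivalence follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:h}. When it holds, $\dim M_\bp=\chi(\widetilde M(\bp))$ for all $\bp\geq\bd$. So $\bd$ and the Hilbert polynomial determine $h$, and hence $N(h)$.
\end{proof}

\begin{example}
On $\PP^1\times\PP^1$, with coordinates $x_0,x_1$ and $y_0,y_1$, a $(1,0)$-regular module appears in \cite[\S4]{BCHS} whose truncation has resolution
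\[
0\leftarrow S(-1,0)^2\leftarrow S(-2,-1)^2\leftarrow0.
\]
Up to a shift, this truncation has the Hilbert function of $(S/\langle x_0y_0\rangle)^2$. Hence $\gin(N)=\langle x_0y_0v_1,\,x_0y_0v_2\rangle$, which is radical but not generated by linear terms.
\end{example}

\subsection{A Rank Test}

We now state and prove the precise form of Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:criterion}
Suppose $M$ has a presentation with generators in degrees $\leq\bd$ and relations in degrees $\leq\bd+\one$. In general coordinates, for $\ba\in A^+$ let $h(\ba)$ be the rank of the map
\[
M_\bd\xrightarrow{\ x_\ba\ }M_{\bd+\deg x_\ba}\Big/\sum_{x_\bb<x_\ba,\ \deg x_\bb=\deg x_\ba}x_\bb M_\bd .
\]
Then for all $\bt\geq\zero$,
\begin{equation}\label{eq:cartan}
\dim M_{\bd+\bt}\leq\sum_{\deg m=\bt}h(\cl m).
\end{equation}
The module $M_{\geq\bd}(\bd)$ is quasilinear if and only if equality holds for all $\bt\geq\zero$ with $|\bt-\one|_+=1$, and then equality holds for all $\bt\geq\zero$. The module $M$ is $\bd$-regular if and only if these equalities and \eqref{eq:almost} hold.
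\end{theorem}

\begin{proof}
For $\bc\leq\bd$, the module $S(-\bc)_{\geq\bd}$ is a shifted tensor product of powers of the maximal ideals of the blocks. So it is generated in degree $\bd$, with relations in degrees $\bd+\be_i$. For $\bb\leq\bd+\one$, the module $S(-\bb)_{\geq\bd}$ is generated in degree $\max(\bb,\bd)\leq\bd+\one$. Truncation is exact, so we may assume that $\bd=\zero$ and $M=F/N$, with $N$ generated in degrees $\leq\one$.

Take a general frame. By definition $h(\ba)=\codim C_\ba$. By \eqref{eq:C-initial} and Lemma~\ref{lem:borel}, the term $x_\ba v_k$ lies in $\ini(N)$ exactly when $k>h(\ba)$. By Lemma~\ref{lem:radical}, $h$ is order-preserving. Thus $N(h)$ is the submodule generated by the multilinear terms of $\ini(N)$. This proves \eqref{eq:cartan}, with equality in degree $\bt$ exactly when $N(h)_\bt=\ini(N)_\bt$. If $M$ is quasilinear, equality always holds by Theorem~\ref{thm:quasilinear}.

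Conversely, assume equality whenever $|\bt-\one|_+=1$. It also holds for $\bt\leq\one$. For $k>h(\ba)$ choose a homogeneous $g_{\ba,k}\in N$ with initial term $x_\ba v_k$. These elements span $N_\bt$ for $\bt\leq\one$, so they generate $N$. We show that they form a Gr\"obner basis.

Let $\ba'$ be obtained from $\ba$ by lowering $a_i$ to $j<a_i$. This gives a relation
\begin{equation}\label{eq:moves}
x_{i,j}\cdot x_\ba v_k=x_{i,a_i}\cdot x_{\ba'}v_k
\end{equation}
among the initial terms, since $k>h(\ba)\geq h(\ba')$. These relations generate all the syzygies. Indeed, if $x_\ba$ divides $m$, we can pass from $\ba$ to $\cl(m)$ by lowering one entry at a time, and at each step $x_{i,j}x_\ba$ divides $m$. So any two ways of writing $mv_k$ as a multiple of a generator are connected by multiples of \eqref{eq:moves}.

The relation \eqref{eq:moves} has degree $\bt=\deg x_\ba+\be_i$, which satisfies $|\bt-\one|_+\leq1$. In this degree $\ini(N)_\bt=N(h)_\bt$, so $x_{i,j}g_{\ba,k}-x_{i,a_i}g_{\ba',k}$ reduces to zero. Buchberger's criterion needs to be checked only on generators of the syzygies of the initial terms, so $\ini(N)=N(h)$. Theorems~\ref{thm:quasilinear} and~\ref{thm:main} complete the proof.
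\end{proof}

\begin{remark}
The test applies to $S/I$ for any ideal $I$ generated in degrees $\leq\bd+\one$, and $I$ need not be saturated. For fixed $r$ and $\bd$, the spaces involved have dimension polynomial in the number of variables. A free resolution of the truncation can have exponential size.
\end{remark}

\section{Hilbert Polynomials and Cartwright--Sturmfels Ideals}\label{sec:applications}

\subsection{Hilbert Polynomials of Regular Sheaves}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Twist so that $\bd=\zero$. Let $\cF$ be $\zero$-regular with Hilbert polynomial $P$, and choose transverse coordinates. By \eqref{eq:ses}, the Hilbert polynomial of $\cF_\ba$ is $\nabla_1^{n_1-a_1}\cdots\nabla_r^{n_r-a_r}P$. By Proposition~\ref{prop:restriction}, its value at $\zero$ is $h^0(\cF_\ba)$. So the function $h$ in the statement is the one in that proposition. In particular it is $\NN$-valued and order-preserving.

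Conversely, suppose $h$ has these properties, and extend it to a saturated function. Multiplication by $x_\bn$ takes standard terms to standard terms, so $H^0_B(M(h))=0$. By Lemmas~\ref{lem:easy} and~\ref{lem:sections}, the sheaf $\cG$ associated to $M(h)$ is $\zero$-regular and $\Gamma(\cG)=M(h)$. By Proposition~\ref{prop:restriction} and Lemma~\ref{lem:h}, the function attached to $\cG$ is $h$. A polynomial of degree at most $n_i$ in each $t_i$ is determined by its differences of orders $\leq\bn$ at one point. So $\cG$ has Hilbert polynomial $P$.

Finally, by Theorem~\ref{thm:basis}, $\Gamma(\cF)$ has a Gr\"obner degeneration to $\Gamma(\cG)$ for every $\zero$-regular $\cF$ with Hilbert polynomial $P$. Betti numbers and sheaf cohomology are upper semicontinuous, so $\cG$ maximizes both.
\end{proof}

Every fiber of these degenerations is $\bd$-regular. Hence any two $\bd$-regular sheaves with the same Hilbert polynomial are connected through flat families of $\bd$-regular sheaves. The theorem also gives the best possible outer bound on the regularity region of a sheaf in terms of its Hilbert polynomial alone.

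\subsection{Cartwright--Sturmfels Ideals}

A $\ZZ^r$-graded ideal $I\subsetneq S$ is \emph{Cartwright--Sturmfels} if $\gin(I)$ is radical. Such an ideal is radical, all of its initial ideals are squarefree, and it has a universal Gr\"obner basis of multilinear forms \cite[Prop.~2.4]{CDG22}.

\begin{corollary}\label{cor:CS}
Let $I\subsetneq S$ be a $\ZZ^r$-graded ideal.
\begin{enumerate}
\item $I$ is Cartwright--Sturmfels if and only if $\Tor_j(I,\kk)_\bb=0$ whenever $|\bb-\one|_+>j$.
\item If $I$ is $B$-saturated, then it is Cartwright--Sturmfels if and only if $S/I$ is $\zero$-regular.
\item If $I$ is generated by multilinear forms and has a linear resolution in the standard $\ZZ$-grading, then it is Cartwright--Sturmfels.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) are Theorems~\ref{thm:quasilinear} and~\ref{thm:A} for $M=S/I$. For (3), suppose $\Tor_j(I,\kk)_\bb\neq0$. By minimality of the resolution, $\bb\geq\bc$ for the degree $\bc\leq\one$ of some minimal generator. By linearity $|\bb-\bc|=j$. Hence $|\bb-\one|_+\leq j$, and (1) applies.
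\end{proof}

Applied to the Eagon--Northcott complex, part (3) recovers the theorem of \cite{CDG15} that the ideal of maximal minors of a generic matrix, graded by columns, is Cartwright--Sturmfels.

Over an algebraically closed field, the ideal of an integral subvariety $Y\subseteq\PP^\bn$ is Cartwright--Sturmfels exactly when all multidegrees of $Y$ are $0$ or $1$. This is Brion's theorem \cite{Bri03}, as stated in \cite[Prop.~2.7]{CDG22}. So by (2), the subvarieties with $\zero$-regular coordinate ring are exactly the multiplicity-free ones. For $r=1$ these are the linear spaces.

\section{Linear Resolutions}\label{sec:linear}

Corollary~\ref{cor:plus} holds for every basis of $V$. When $M$ is linear, there is a basis compatible with all of the subspaces $K_\ba$ at once, and it replaces radical ideals by prime ones. This proves Theorem~\ref{thm:D}(2).

\begin{theorem}\label{thm:linear}
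Let $M=F/N$ be generated in degree $\zero$. If $M$ is linear, then in some frame
\[
\ini(N)=\fq_{\ba_1}v_1\oplus\cdots\oplus\fq_{\ba_\ell}v_\ell\qquad\text{with }\ba_1,\dots,\ba_\ell\in A^+.
\]
Conversely, if in some frame $\ini(N)$ is a direct sum of ideals generated by variables, then $M$ is linear.
\end{theorem}

\begin{proof}
The converse follows from semicontinuity of Betti numbers. Suppose $M$ is linear, and use the notation of Corollary~\ref{cor:plus}. In this proof we work on $\PP^{\bn+\one}$ and read $x_{i,n_i+1}$ as $w_i$. Thus every $x_\ba$ with $\ba\in A^+$ has degree $\one$.

We first claim that $H^q(\cF_\ba(-\bc))=0$ whenever $q>|\bc-\one|_+$. For $\cF$ itself this follows from its linear resolution and \eqref{eq:kunneth}, because $|\bb+\bc-\one|_+<q+j$ when $\bb\geq\zero$ and $|\bb|=j$. The claim passes from $\cF_\ba$ to $\cF_{\ba-\be_i}$ by \eqref{eq:ses}. In particular,
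\begin{equation}\label{eq:H1}
H^1(\cF_\ba(-\one))=0\qquad\text{for all }\ba\in A^+.
\end{equation}

For an up-set $U\subseteq A^+$, let $\cF^U\subseteq\cF$ be the sum of the images of the maps $x_\bb\colon\cF(-\one)\to\cF$ for $\bb\in U$. Let $\ba$ be minimal in $U$. Multiplication by $x_\ba$ maps $\cF(-\one)$ onto $\cF^U/\cF^{U\setminus\ba}$. This quotient is annihilated by each $x_{i,j}$ with $j>a_i$, because $x_{i,j}x_\ba$ is divisible by some $x_\bb$ with $\bb\in U\setminus\ba$. Moreover, each $x_\bb$ with $\bb\in U\setminus\ba$ vanishes on $L_\ba$, since $\bb\not\leq\ba$. We obtain maps
\[
\cF_\ba(-\one)\twoheadrightarrow\cF^U/\cF^{U\setminus\ba}\longrightarrow\cF_\ba.
\]
Their composite is multiplication by $x_\ba$, which is injective by transversality. So there is an exact sequence
\begin{equation}\label{eq:filtration}
0\to\cF^{U\setminus\ba}\to\cF^U\to\cF_\ba(-\one)\to0,
\end{equation}
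compatible with inclusions between up-sets in which $\ba$ is minimal. By \eqref{eq:H1} and induction on the size of $U$, we have $H^1(\cF^U)=0$ for all $U$. Hence \eqref{eq:filtration} is exact on global sections.

For each $\ba$, choose a subspace $E_\ba\subseteq H^0(\cF^{\{\bb\,\mid\,\bb\geq\ba\}})\subseteq V$ that maps isomorphically onto $H^0(\cF_\ba(-\one))$. Another induction gives $H^0(\cF^U)=\bigoplus_{\ba\in U}E_\ba$. For $U=A^+$ we have $\cF^U=\cF$. For $U=\{\ba\mid\ba\not\leq\bb\}$, the monomials $x_\ba$ with $\ba\in U$ generate the ideal sheaf of $L_\bb$, so $\cF^U=\ker(\cF\to\cF_\bb)$. Therefore
\[
V=\bigoplus_\ba E_\ba\qquad\text{and}\qquad K_\bb=\bigoplus_{\ba\not\leq\bb}E_\ba.
\]
Choose a basis of $V$ with each $v_k$ in some $E_{\ba_k}$. Then $v_k\in\ini(K_\bb)$ exactly when $\bb\not\geq\ba_k$. By Corollary~\ref{cor:plus}, $mv_k\in\ini(N)$ exactly when $m\in\fq_{\ba_k}$.
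\end{proof}

\begin{corollary}\label{cor:tables}
The multigraded Betti tables of linear $S$-modules form the free commutative monoid generated by the tables of the Koszul complexes resolving $S/\fq_\ba$, for $\ba\in A^+$.
\end{corollary}

\begin{proof}
The Hilbert series of a linear module determines its Betti numbers. So in Theorem~\ref{thm:linear}, the modules $M$ and $\bigoplus_kS/\fq_{\ba_k}$ have the same table. The Hilbert series $\prod_i(1-z_i)^{a_i-n_i-1}$ of the modules $S/\fq_\ba$ are linearly independent, so the decomposition is unique.
\end{proof}

\begin{example}
Let $I\subset\kk[x_0,x_1,y_0,y_1,y_2]$ be the ideal of the curve of genus $4$ and degree $(2,8)$ in $\PP^1\times\PP^2$ from \cite[Ex.~1.4]{BES20}. Its Hilbert polynomial is $2t_1+8t_2-3$. By \cite[\S4]{BCHS}, the truncation $(S/I)_{\geq(2,2)}$ has a linear resolution. Taking differences at $\bd=(2,2)$ gives
\[
h(1,2)=17,\qquad h(1,1)=8,\qquad h(0,2)=2,
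\]
and $h=0$ elsewhere on $A$. So in a general frame the shifted truncation degenerates to
\[
(S/\langle y_0,x_0y_1\rangle)^2\oplus(S/\langle x_0,y_0\rangle)^6\oplus(S/\langle x_0,y_0,y_1\rangle)^9.
\]
In the frame of Theorem~\ref{thm:linear} it degenerates to
\[
(S/\langle y_0,y_1\rangle)^2\oplus(S/\langle x_0,y_0\rangle)^8\oplus(S/\langle x_0,y_0,y_1\rangle)^7.
\]
Adding these Koszul tables gives $15$ and $26$ first syzygies in degrees $(1,0)$ and $(0,1)$, then $22$ and $9$ second syzygies in degrees $(1,1)$ and $(0,2)$, and $7$ third syzygies in degree $(1,2)$. This agrees with the resolution displayed in \cite[\S4]{BCHS}.
\end{example}

\section{Generalizing Bayer--Stillman}\label{sec:toric}

\subsection{Other Toric Varieties}

Let $X$ be a smooth projective toric variety with Cox ring $R$ and irrelevant ideal $B_X$. Let $\bc_1,\dots,\bc_r$ be nonzero generators of the nef monoid, and write $\bt\cdot\bc=\sum_it_i\bc_i$. By \cite[Def.~1.1]{MS04}, an $R$-module $M$ is \emph{$\bd$-regular} if $H^q_{B_X}(M)_{\bd+\bt\cdot\bc}=0$ in two cases:
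\begin{enumerate}
\item $q=0$ and $\bt\in\NN^r\setminus\{\zero\}$;
\item $q\geq1$ and $|{-\bt}|_+\leq q-1$.
\end{enumerate}
Nef classes on $X$ are basepoint free, so the $\bc_i$ define a morphism $\varphi\colon X\to\PP^\bn$ with $n_i=\dim R_{\bc_i}-1\geq1$. The Cox ring of the target is $S=\Sym(\bigoplus_iR_{\bc_i})$.

\begin{proposition}\label{prop:toric}
The $S$-module $M^{[\bd]}=\bigoplus_{\bt\geq\zero}M_{\bd+\bt\cdot\bc}$ is finitely generated. It is $\zero$-regular if and only if $M$ is $\bd$-regular. If $H^0_{B_X}(M)=0$, then $H^0_B(M^{[\bd]})=0$.
\end{proposition}

\begin{proof}
For a sheaf $\cG$ on $\PP^\bn$, each module $\bigoplus_{\bt\geq\zero}H^q(\cG(\bt))$ is finitely generated. For line bundles this follows from the K\"unneth formula. The general case follows by descending induction on $q$, after writing $\cG$ as a quotient of a sum of line bundles. Now $M$ is a quotient of a finite sum of modules $R(\bp)$, and $R(\bp)^{[\bd]}=\Gamma(\varphi_*\OO_X(\bd+\bp))$. So $M^{[\bd]}$ is finitely generated.

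The monomials of $S_\one$ map to elements of $R$ of the ample degree $\sum_i\bc_i$, so their images vanish on $V(B_X)\subseteq\Spec R$. They have no other common zero, because each $\bc_i$ is basepoint free. Hence the \v Cech complex on these elements computes both $H^\bullet_B(M^{[\bd]})$ and $H^\bullet_{B_X}(M)$.

Compare degree $\bt$ of the first complex with degree $\bd+\bt\cdot\bc$ of the second. The terms in which some element is inverted agree for all $\bt$, since each is a direct limit of the spaces $M_{\bd+(\bt+s\one)\cdot\bc}$ as $s\to\infty$. The initial terms agree for $\bt\geq\zero$. Therefore
\[
H^q_B(M^{[\bd]})_\bt\cong H^q_{B_X}(M)_{\bd+\bt\cdot\bc}\qquad\text{if }q\geq2\text{ or }\bt\geq\zero.
\]
This covers every group that occurs in the two definitions of regularity, as well as all of $H^0_B(M^{[\bd]})$.
\end{proof}

Theorem~\ref{thm:C} follows from Proposition~\ref{prop:toric} and Theorem~\ref{thm:A}. In the same way, Theorem~\ref{thm:main} characterizes regularity for modules with irrelevant torsion. The rank test applies whenever $M^{[\bd]}$ is generated in degree $\zero$ with relations in degrees $\leq\one$. By Theorem~\ref{thm:main}, this hypothesis is necessary for $\bd$-regularity.

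\subsection{The Limits of the Analogy}

On $\PP^n$, the reverse lexicographic generic initial ideal of $I$ has the same regularity as $I$. So a single degeneration serves for every $d$. Our degeneration changes with $\bd$, and the following example shows that no choice of coordinates or monomial order gives a single initial ideal that works.

\begin{example}\label{ex:three-points}
Let $I$ be the saturated ideal of three points in $\PP^1\times\PP^1$ with distinct first coordinates and distinct second coordinates. The points impose independent conditions in all degrees $\geq(2,0)$ and in all degrees $\geq(0,2)$. So $S/I$ is both $(2,0)$-regular and $(0,2)$-regular.

Suppose $J$ is a monomial ideal such that $S/J$ has Hilbert polynomial $3$ and is regular in both degrees. Let $Z$ be the subscheme it defines. Then $S_{(2,0)}\to H^0(\OO_Z(2,0))$ is surjective, so the first projection embeds $Z$ in $\PP^1$. The same holds for the second projection.

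At a torus-fixed point of $Z$ with local coordinates $x,y$, the local ring of $Z$ is thus a monomial quotient that is generated by $x$ alone and also by $y$ alone. So it is $\kk$. Hence $Z$ consists of three torus-fixed points with distinct first coordinates. This is impossible, since $\PP^1$ has only two torus-fixed points.
\end{example}

\begin{remark}
Our results concern the relations of a truncation. They do not bound the degrees in an ordinary Gr\"obner basis of an ideal, a question studied in \cite{BBCT}. Also, on a general toric variety the degeneration in Theorem~\ref{thm:C} takes place in $\PP^\bn$ and need not be supported on the image of $X$. It would be interesting to know for which $X$ every $\bd$-regular sheaf degenerates, on $X$ itself, to a $\bd$-regular torus-equivariant sheaf.
\end{remark}

\end{document}
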